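\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A^{(0)}}
\newcommand{\D}{\mathcal D}
\newcommand{\Hs}{\mathcal H}
\newcommand{\HB}{\mathcal H_{\mathrm B}}
\newcommand{\HF}{\mathcal H_{\mathrm F}}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Test}{\mathscr T}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\one}{\mathbf 1}
\newcommand{\f}{\varphi}
\newcommand{\Fer}{\mathrm{Fer}_{\CC}}
\newcommand{\uone}{\mathrm U(1)}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}
\newcommand{\timesi}{\overset{\tin}{\times}}
\newcommand{\timeso}{\overset{\tout}{\times}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
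\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Wedge-local nets with particle production\\ through Blaschke factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bischoff and Tanimoto associated with every inner function an asymptotically complete wedge-local net whose asymptotic algebra consists of two $\uone$-currents. Its S-matrix changes the bosonic particle number unless the function is exponential.

We give a short proof of this theorem, including the identification of the $\uone$-current net with the gauge invariant part of the free complex fermion. The main observation is that a quotient of two Blaschke factors, acting on the vacuum as a gauge transformation, creates at most one particle-antiparticle pair. This replaces the comparison of conformal characters. The S-matrix is given by a single product formula, from which wedge-locality and particle production are read off.
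\end{abstract}

\tableofcontents

\section{Introduction}

Interacting quantum field theories are hard to construct, and in two dimensions it has proved fruitful to begin with the observables in a wedge \cite{Borchers92,Lechner08}. For massless theories, Tanimoto \cite{Tanimoto12} obtained wedge algebras by twisting two chiral nets with an S-matrix made of Longo-Witten endomorphisms \cite{LW11}. On the $\uone$-current net $\A$ his S-matrices conserve the number of Fock particles. Bischoff and Tanimoto \cite{BT13} found examples which do not: they twist the free complex fermion $\Fer$ and then pass to the gauge invariant observables.

Much of their proof goes into showing that these observables form the net $\A$. The current is built from its modes and controlled by energy bounds and the Driessler-Fr\"ohlich commutator theorem. The Hilbert spaces are then compared through their characters and the Jacobi triple product identity, and the algebras through Takesaki's conditional expectations. The wedge algebra is reached by way of an unsymmetrized Fock space, a fermionic Borchers triple and a theory of subtriples. We know of no other proof of their theorem; the sequel \cite{BT15} refers back to \cite{BT13} for the identification of the nets.

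The proof given here needs none of these tools. Its idea is the following. The Weyl operators of the fermionic current implement local gauge transformations, so they normalize the space of bilinears in the Fermi field. Hence the subspace which they generate from the vacuum is the whole neutral sector as soon as it contains the states with one pair. Such states are easy to produce. A Blaschke factor changes the Hardy space by one dimension, so a quotient of two of them turns the vacuum into a superposition of the vacuum and a single pair. Once the Hilbert spaces agree, duality gives both inclusions between the local algebras. The rest takes place in the neutral sector, where the S-matrix is a multiplication operator.

The models are those of \cite{BT13}, and several of our steps are also taken from earlier work. The construction of currents in Lemma \ref{lm:current} is the standard one \cite{Lundberg76,CR87}. Blaschke factors appear in bosonization as the ``blips'' of Segal \cite{Segal81,CH85} and the ``kinks'' of Carey and Ruijsenaars \cite{CR87}, who recover the Fermi field by letting their width tend to zero. We use them at fixed width and take no limit; we have not seen the resulting argument elsewhere. The use of the Paley-Wiener theorem follows \cite{LW11,BT13}, and the fibrewise proof of commutativity and the computation of collision states follow \cite{Tanimoto12,BT13}. Apart from textbook analysis, we quote only the definition and basic properties of wave scattering and the classical properties (A) and (B) of free fields stated below. No result of \cite{BT13} is used.

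Section \ref{sec:prelim} fixes notation and recalls the scattering theory. In Section \ref{sec:nets} we introduce the two free nets and identify the bosonic one inside the fermionic one. Section \ref{sec:LW} treats the endomorphisms. The main theorem, Theorem \ref{th:main}, and particle production are proved in Section \ref{sec:wedge}. Section \ref{sec:conclusion} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hardy spaces and inner functions}

Scalar products are linear in the second argument, and $\hat g(k)=(2\pi)^{-1/2}\int e^{ikx}g(x)\,dx$. We view $S^1$ as $\RR\cup\{\infty\}$. An \textbf{interval} $I\subset S^1$ is open, connected, nonempty and not dense, and $I'$ is the interior of its complement.

Let $\HH$ be the upper half-plane, and let $\hh_\pm\subset L^2(\RR)$ consist of the functions whose Fourier transforms vanish outside $\RR_\pm$. The Paley-Wiener theorem says that $\hh_-=H^2(\HH)$, and that $g\in L^2(\RR_+)$ if and only if $\hat g\in H^2(\HH)$. Complex conjugation exchanges $\hh_+$ and $\hh_-$.

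An \textbf{inner function} is a bounded analytic function $\f$ on $\HH$ whose boundary values have modulus $1$ almost everywhere. Then $|\f|\le1$, and $\check\f(z):=\overline{\f(-\bar z)}$ is inner too. We call $\f$ \textbf{exponential} if $\f(z)=e^{i(\kappa z+\theta)}$ with $\kappa\ge0$ and $\theta\in\RR$. For $z\in\HH$, the \textbf{Blaschke factor} and the \textbf{Cauchy kernel} are
\[
 b_z(x)=\frac{x-z}{x-\bar z},\qquad r_z(x)=\frac1{x-\bar z}.
\]
Cauchy's formula gives $\la r_z,g\ra=2\pi i\,g(z)$ for $g\in\hh_-$. Thus the $r_z$ are total in $\hh_-$. Since $b_z\hh_-$ consists of the elements of $\hh_-$ vanishing at $z$, we also have
\begin{equation}\label{eq:blaschke}
 b_z\hh_-=\hh_-\ominus\CC r_z,\qquad \overline{b_z}\,\hh_+=\hh_+\ominus\CC\overline{r_z}.
\end{equation}

\subsection{Borchers triples and scattering of waves}

A \textbf{Borchers triple} $(\M,T,\Omega)$ on $\Hs$ consists of a von Neumann algebra, a continuous unitary representation of $\RR^2$ and a unit vector, subject to three conditions. The spectrum of $T$ lies in the closed forward lightcone. We have $\Ad T(t_0,t_1)(\M)\subset\M$ for $t_1>|t_0|$. Finally, $\Omega$ is cyclic and separating for $\M$ and spans the $T$-invariant vectors.

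We recall the scattering theory of \cite{Buchholz75}, \cite[Section 2]{DT11}. Let $P_\pm$ project onto the space $\Hs_\pm$ of vectors fixed by all $T(t,\pm t)$. The \textbf{asymptotic fields} are the strong limits of
\[
 \int |s|^{-\varepsilon}h\bigl(|s|^{-\varepsilon}(t-s)\bigr)\Ad T(t,\pm t)(a)\,dt
\]
as $s\to+\infty$ (out) or $s\to-\infty$ (in), where $0<\varepsilon<1$ and $h\in C_c^\infty(\RR)$ is an even probability density. The limits $\Phi_+^\tout(a),\Phi_-^\tin(a)$ exist for $a\in\M$, and $\Phi_+^\tin(a),\Phi_-^\tout(a)$ exist for $a\in\M'$. Clearly $\Phi_\pm(a)=a$ if $a$ commutes with all $T(t,\pm t)$. In general $\Phi_\pm(a)|_{\Hs_\pm}=P_\pm a|_{\Hs_\pm}$ by the mean ergodic theorem.

For $a\in\M$ and $a'\in\M'$, the formulas
\[
 P_+a\Omega\timeso P_-a'\Omega=\Phi_+^\tout(a)\Phi_-^\tout(a')\Omega,\qquad
 P_+a'\Omega\timesi P_-a\Omega=\Phi_+^\tin(a')\Phi_-^\tin(a)\Omega
\]
define two isometries $\Hs_+\otimes\Hs_-\to\Hs$. The triple is \textbf{asymptotically complete} if both are onto. Its \textbf{S-matrix} maps $\xi_+\timeso\xi_-$ to $\xi_+\timesi\xi_-$, and the triple is \textbf{interacting} if this map is not the identity.

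The \textbf{asymptotic algebra} is generated by the restrictions of the asymptotic fields to $\Hs_\pm$. To say that it is $\mathcal A\otimes\mathcal A$, for a chiral net $\mathcal A$, means that $\Hs_\pm$ are identified with the vacuum space of $\mathcal A$, compatibly with translations, in such a way that
\begin{equation}\label{eq:asymptotic}
 P_\pm\M|_{\Hs_\pm}=\mathcal A(\RR_\mp),\qquad P_\pm\M'|_{\Hs_\pm}=\mathcal A(\RR_\pm).
\end{equation}

\section{The two free nets}\label{sec:nets}

\subsection{The \texorpdfstring{$\uone$}{U(1)}-current net}

Let $\Test$ be the space of functions $f=c+f_0$ with $c\in\CC$ and $f_0,f_0'\in L^2(\RR)$, and write $\hat f$ for $\hat f_0$. These functions are bounded, and $C^\infty(S^1)\subset\Test$. Put
\[
 (f,g)=\frac1{2\pi}\int_0^\infty\overline{\hat f(p)}\,\hat g(p)\,p\,dp .
\]
Let $\HB$ be the symmetric Fock space over $\Hs^1=L^2(\RR_+,p\,dp/2\pi)$, with vacuum $\Omega_0$. The \textbf{current} $j(f)$ is the creation operator of $\hat f|_{\RR_+}$ plus the annihilation operator of $\hat{\bar f}|_{\RR_+}$. It is linear in $f$, and on vectors of finite particle number
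\begin{equation}\label{eq:ccr}
 [j(f),j(g)]=(\bar f,g)-(\bar g,f),\qquad j(\bar f)\subset j(f)^*,\qquad
 j(f)\Omega_0=0\ \text{ if }\hat f|_{\RR_+}=0 .
\end{equation}
These relations determine $\la\Omega_0,j(f_1)\cdots j(f_n)\Omega_0\ra$. Indeed, split $f_1=f_++f_-$ with $f_+\in\hh_+$ and $\hat f_-|_{\RR_+}=0$. The term with $j(f_+)$ vanishes, and commuting $j(f_-)$ to the right lowers $n$ by two.

For real $f$, vectors of finite particle number are entire analytic for $j(f)$, and the Weyl operator $w(f)=e^{ij(f)}$ has vacuum expectation $e^{-(f,f)/2}$. The vectors $w(f)\Omega_0$ are total, and so are the vectors $j(f_1)\cdots j(f_n)\Omega_0$ (see \cite[Section X.7]{RSII}). The \textbf{$\uone$-current net} is
\[
 \A(I)=\{w(f):f\in C^\infty(S^1,\RR),\ \supp f\subset I\}''.
\]
Like every local M\"obius covariant net, it has the Reeh-Schlieder property and satisfies Haag duality \cite{GF93}:
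\begin{itemize}
\item[(A)] $\Omega_0$ is cyclic for $\A(I)$, and $\A(I)'=\A(I')$.
\end{itemize}

\subsection{The free complex fermion}

Let $X$ be the set of finite subsets $\kk=\{k_1>\dots>k_n\}$ of $\RR\setminus\{0\}$, with Lebesgue measure for each $n\ge1$ and unit mass at $\emptyset$. The antisymmetric Fock space over $L^2(\RR,dk)$ is $\HF=L^2(X)$, where $\xi_1\wedge\dots\wedge\xi_n$ is the function $\det(\xi_i(k_j))$. Its vacuum, again denoted by $\Omega_0$, is the indicator function of $\{\emptyset\}$. Positive $k$ label particles and negative $k$ label antiparticles.

Let $c^\dagger(\xi)=\xi\wedge\cdot\,$ and $c(\xi)=c^\dagger(\xi)^*$. For $g\in L^2(\RR)$, the \textbf{Fermi field} is
\[
 \psi(g)=c^\dagger(1_{\RR_+}\hat g)+c\bigl(1_{\RR_-}\overline{\hat g}\bigr).
\]
It is linear in $g$, acts irreducibly together with its adjoint, and satisfies $\{\psi(g)^*,\psi(h)\}=\la g,h\ra$ and $\{\psi(g),\psi(h)\}=0$. The annihilation operators are $\psi(g)^*$ for $g\in\hh_+$ and $\psi(g)$ for $g\in\hh_-$.

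For a measurable function $\chi$ of modulus $1$ on $\RR$, let $V_\chi$ be multiplication by $\prod_{k\in\kk}\chi(k)^{\sgn k}$. This is a second quantization unitary, and the definition of $\psi$ gives
\begin{equation}\label{eq:V}
 V_\chi\psi(g)V_\chi^*=\psi(g_\chi),\qquad \widehat{g_\chi}=\chi\hat g .
\end{equation}
The constants $\chi=e^{i\theta}$ give the \textbf{gauge action} $e^{i\theta Q}$, where $Q=\sum_{k\in\kk}\sgn k$. The functions $\chi(k)=e^{itk}$ give the \textbf{translations} $T_0(t)=e^{itP_0}$, where $P_0=\sum_{k\in\kk}|k|$. The \textbf{neutral sector} is $\Hs_0=\ker Q=L^2(X_0)$, with $X_0=\{Q=0\}\subset X$. It contains the one-pair space $\Hs_{1,1}=L^2(\RR_+^2)$, on which we use the coordinates $\kk=\{p,-q\}$.

Let $\Fer(I)$ be the von Neumann algebra generated by $\psi(g)$, $g\in L^2(I)$, and $\Fer^{\uone}(I)$ its gauge invariant part. Twisted duality \cite{Araki70}, \cite[Section 15]{Wassermann98} says that $\Fer(I)$ is the graded commutant of $\Fer(I')$. We need only its consequence for gauge invariant operators, which are even:
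\begin{itemize}
\item[(B)] A bounded gauge invariant operator commuting with $\Fer(I')$ belongs to $\Fer^{\uone}(I)$.
\end{itemize}

\subsection{The neutral sector as a bosonic Fock space}

Let $\D\subset\HF$ be the space of vectors of finite particle number. For $f\in\Test$ put
\[
 \xi_f(p,q)=(2\pi)^{-1/2}\hat f(p+q).
\]
Integration along the segments $p+q=\text{const}$ shows that $\xi_f\in\Hs_{1,1}$ and $\la\xi_f,\xi_g\ra=(f,g)$.

\begin{lemma}\label{lm:current}
There are operators $J(f):\D\to\D$, linear in $f\in\Test$ and commuting with $Q$, which satisfy $J(f)\Omega_0=\xi_f$ and the relations \eqref{eq:ccr}. For real $f$, $J(f)$ is essentially self-adjoint, and the unitary $W(f)=e^{iJ(f)}$ satisfies
\begin{equation}\label{eq:gauge}
 W(f)\psi(g)W(f)^*=\psi(e^{if}g).
\end{equation}
\end{lemma}

\begin{proof}
Take orthonormal bases $(e_m)_{m\ge0}$ of $\hh_+$ and $(e_m)_{m<0}$ of $\hh_-$, and consider
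\[
 \sum_{|m|,|n|\le N}\la e_m,fe_n\ra\,{:}\psi(e_m)\psi(e_n)^*{:}\,,
\]
where the colons subtract the vacuum expectation. The terms with $m,n\ge0$ or $m,n<0$ add up to the additive second quantization of a one-particle operator. That operator has norm at most $\|f\|_\infty$ and converges strongly as $N\to\infty$. The terms with $m\ge0>n$ add up to exterior multiplication by a vector in $\Hs_{1,1}$. This vector converges to $\xi_f$, because $\xi_f$ is the momentum space kernel of the block $\hh_-\to\hh_+$ of multiplication by $f$. The remaining terms are the adjoints of the last ones, with $\bar f$ in place of $f$.

So the sum converges on $\D$ to an operator $J(f)$ which commutes with $Q$ and satisfies $J(f)\Omega_0=\xi_f$ and $J(\bar f)\subset J(f)^*$. It changes the particle number by at most two. Exterior multiplication by a two-particle vector $\xi$ has norm at most $\binom{n+2}2^{1/2}\|\xi\|$ on $n$-particle vectors, so
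\begin{equation}\label{eq:bound}
 \|J(f)\Psi\|\le C_f(n+2)\|\Psi\|\quad\text{if $\Psi$ has at most $n$ particles.}
\end{equation}
The identity $[\psi(e_m)\psi(e_n)^*,\psi(g)]=\la e_n,g\ra\psi(e_m)$ gives in the limit
\begin{equation}\label{eq:derivation}
 [J(f),\psi(g)]=\psi(fg),\qquad [J(f),\psi(g)^*]=-\psi(\bar fg)^* .
\end{equation}

By \eqref{eq:derivation}, $[J(f),J(g)]$ commutes with all annihilation and creation operators. It therefore maps $\Omega_0$ to a multiple of itself, and is that same scalar on $\D$, by \eqref{eq:bound}. The scalar is $\la\xi_{\bar f},\xi_g\ra-\la\xi_{\bar g},\xi_f\ra$. This proves \eqref{eq:ccr}.

Let $f$ be real. Iterating \eqref{eq:bound} gives $\|J(f)^r\Psi\|\le(C_f(n+2))^r\,r!\,\|\Psi\|$, so $J(f)$ is essentially self-adjoint by Nelson's analytic vector theorem \cite[Theorem X.39]{RSII}. As $\psi(g)$ is bounded, \eqref{eq:derivation} extends to the domain of the closure. Hence $\la W(tf)\Psi,\psi(e^{itf}g)W(tf)\Psi'\ra$ has zero derivative in $t$ for $\Psi,\Psi'\in\D$, which proves \eqref{eq:gauge}.
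\end{proof}

Since $j$ and $J$ both obey \eqref{eq:ccr}, they have the same vacuum expectations. Thus
\[
 U\,j(f_1)\cdots j(f_n)\Omega_0=J(f_1)\cdots J(f_n)\Omega_0
\]
defines an isometry $U:\HB\to\Hs_0$. Summing the exponential series on these vectors, we get $Uw(f)=W(f)U$. In particular $\la\Omega_0,W(f)\Omega_0\ra=e^{-(f,f)/2}$. We now come to the central step.

\begin{proposition}\label{pr:onto}
The isometry $U$ maps $\HB$ onto $\Hs_0$.
\end{proposition}

\begin{proof}
The range $\K$ of $U$ is the closed span of the vectors $W(f)\Omega_0$, and it is invariant under every $W(f)$.

We first show that $\Hs_{1,1}\subset\K$. Let $z\ne\zeta$ be points of $\HH$. The loop $u=b_\zeta\overline{b_z}$ has winding number zero, so $u=e^{if}$ with a nonconstant $f\in C^\infty(S^1,\RR)$. By \eqref{eq:gauge}, $W(f)\Omega_0$ is annihilated by $\psi(g)^*$ for $g\in u\hh_+$ and by $\psi(g)$ for $g\in u\hh_-$. By \eqref{eq:blaschke},
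\[
 u\hh_+\supset u\,\overline{b_\zeta}\,\hh_+=\hh_+\ominus\CC\overline{r_z},\qquad
 u\hh_-\supset u\,b_z\hh_-=\hh_-\ominus\CC r_\zeta .
\]
So only one particle mode and one antiparticle mode can be occupied in $W(f)\Omega_0$. As this vector is neutral,
\[
 W(f)\Omega_0=\alpha\,\Omega_0+\beta\,\psi(\overline{r_z})\psi(r_\zeta)^*\Omega_0 .
\]
Here $\alpha=e^{-(f,f)/2}<1$, so $\beta\ne0$ and $\psi(\overline{r_z})\psi(r_\zeta)^*\Omega_0\in\K$. By continuity this also holds for $z=\zeta$. The Cauchy kernels are total in $\hh_-$, so these vectors are total in $\Hs_{1,1}$.

Now let $g,h\in L^2(\RR)$ and let $f\in\Test$ be any real function. By \eqref{eq:gauge},
\[
 \psi(g)\psi(h)^*\,W(f)\Omega_0=W(f)\,\psi(e^{-if}g)\psi(e^{-if}h)^*\Omega_0
 \in W(f)(\CC\Omega_0\oplus\Hs_{1,1})\subset\K .
\]
Thus $\K$ is invariant under all bilinears $\psi(g)\psi(h)^*$. These include the pair creation operators, which generate $\Hs_0$ from $\Omega_0$.
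\end{proof}

\begin{theorem}\label{th:boson-fermion}
For every interval $I$ we have $U\A(I)U^*=\Fer^{\uone}(I)|_{\Hs_0}$, and $U$ intertwines the translations.
\end{theorem}

\begin{proof}
If $\supp f\subset I$, then $W(f)$ is gauge invariant and commutes with $\Fer(I')$ by \eqref{eq:gauge}. Now (B) gives the inclusion $\subset$. The same commutation relation, with $I$ and $I'$ exchanged, shows that $\Fer^{\uone}(I)|_{\Hs_0}$ commutes with $U\A(I')U^*$. Since $U$ is unitary, (A) gives the inclusion $\supset$.

The unitaries $\Ad T_0(t)(W(f))$ and $W(f(\cdot-t))$ act in the same way on the irreducible field $\psi$, and they have the same nonzero vacuum expectation. Hence they are equal, and $U$ intertwines the translations on the vectors $w(f)\Omega_0$.
\end{proof}

The last argument applies equally to all M\"obius transformations. From now on we identify $\HB$ with $\Hs_0$ through $U$. Since $Uj(f)\Omega_0=\xi_f$, the bosonic one-particle space becomes
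\begin{equation}\label{eq:one-particle}
 \Hs^1=\{\Psi\in\Hs_{1,1}:\Psi(p,q)\text{ depends only on }p+q\}.
\end{equation}

\section{Longo-Witten endomorphisms from inner functions}\label{sec:LW}

A \textbf{Longo-Witten endomorphism} of $\A$ is an endomorphism of $\A(\RR_+)$ implemented by a unitary commuting with the translations.

\begin{proposition}\label{pr:LW}
If $\chi$ is inner, then $V_\chi|_{\Hs_0}$ implements a Longo-Witten endomorphism of $\A$.
\end{proposition}

\begin{proof}
Multiplication by $\chi$ preserves $H^2(\HH)$. By \eqref{eq:V} and the Paley-Wiener theorem, $\Ad V_\chi$ maps $\Fer(\RR_+)$ into itself. Since $V_\chi$ commutes with the gauge action and with $T_0$, the claim follows from Theorem \ref{th:boson-fermion}.
\end{proof}

To see whether the particle number is conserved, it is enough to test the single vector $\eta(p,q)=e^{-p-q}$ of $\Hs^1$.

\begin{lemma}\label{lm:rigid}
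Let $\chi=\chi_1\chi_2$ with $\chi_1,\chi_2$ inner. If $V_\chi\eta\in\Hs^1$, then $\chi_1$ is exponential.
\end{lemma}

\begin{proof}
By \eqref{eq:one-particle}, $\chi(p)\check\chi(q)$ is almost everywhere on $\RR_+^2$ a function of $p+q$. Applying $\partial_p-\partial_q$ gives $\chi'(p)\check\chi(q)=\chi(p)\check\chi'(q)$ in the sense of distributions. Pair this with a test function in $q$ whose integral against $\check\chi$ is nonzero. We find that $\chi'$ is a constant multiple of $\chi$ on $\RR_+$. So $\chi(p)=Ce^{i\lambda p}$ there, with $|C|=1$ and $\lambda\in\RR$.

The bounded analytic function $e^{i|\lambda|z}(\chi(z)-Ce^{i\lambda z})$ has zero boundary values on $\RR_+$, so it vanishes on $\HH$. Consequently $\chi_1$ has no zeros and
\[
 0\le-\log|\chi_1(z)|\le-\log|\chi(z)|=\lambda\im z .
\]
By reflection, $-\log|\chi_1|$ extends to a harmonic function on $\CC$ of at most linear growth which vanishes on $\RR$. It therefore equals $\kappa\im z$ with $\kappa\ge0$, and $\chi_1$ is exponential.
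\end{proof}

As a by-product we recover \cite[Theorem 4.3]{BT13}.

\begin{corollary}
If $\chi$ is inner and not exponential, the endomorphism of Proposition \ref{pr:LW} is not implemented by a bosonic second quantization unitary.
\end{corollary}

\begin{proof}
Such a unitary would fix $\Omega_0$, so it would agree with $V_\chi$ on the dense subspace $\A(\RR_+)\Omega_0$. Then $V_\chi$ would preserve $\Hs^1$, contrary to Lemma \ref{lm:rigid} with $\chi_2=1$.
\end{proof}

\section{Wedge-local nets and their S-matrices}\label{sec:wedge}

\subsection{Construction of the Borchers triple}

Fix an inner function $\f$. On $\HF\otimes\HF=L^2(X\times X)$ define the unitary
\begin{equation}\label{eq:S}
 (S_\f\Psi)(\kk,\bl)=\prod_{k\in\kk,\ l\in\bl}\f(kl)^{\sgn(kl)}\;\Psi(\kk,\bl).
\end{equation}
Each factor is $\f(|kl|)$ for equal charges and $\check\f(|kl|)$ for opposite charges, so this is the operator of \cite[Section 5.1]{BT13}. Put
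\[
 T(t_0,t_1)=T_0\Bigl(\frac{t_0-t_1}{\sqrt2}\Bigr)\otimes T_0\Bigl(\frac{t_0+t_1}{\sqrt2}\Bigr),\qquad
 \Omega=\Omega_0\otimes\Omega_0,\qquad \Hs=\Hs_0\otimes\Hs_0 .
\]
By inspection of \eqref{eq:S}, $S_\f$ restricts to a unitary $S$ on $\Hs$. This unitary commutes with $T$ and with the flip of the two factors, and it is the identity on $\Hs_0\otimes\Omega_0$ and on $\Omega_0\otimes\Hs_0$.

For fixed $\bl$, the product in \eqref{eq:S} is the multiplier of $V_{\f_\bl}$, where $\f_\bl$ is the inner function
\[
 \f_\bl(z)=\prod_{l\in\bl,\ l>0}\f(lz)\prod_{l\in\bl,\ l<0}\check\f(|l|z).
\]
In other words, on $\Hs=L^2(X_0;\Hs_0)$ we have
\begin{equation}\label{eq:fibre}
 (S\Psi)(\bl)=V_{\f_\bl}\Psi(\bl).
\end{equation}

\begin{lemma}\label{lm:commute}
Let $x\in\A(\RR_-)$ and $y\in\A(\RR_+)$. Then $x\otimes\one$ commutes with $\Ad S(y\otimes\one)$, and $\one\otimes x$ commutes with $\Ad S(\one\otimes y)$.
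\end{lemma}

\begin{proof}
At $\bl$, the first two operators have the fibres $x$ and $\Ad V_{\f_\bl}(y)$. The latter lies in $\A(\RR_+)$ by Proposition \ref{pr:LW}, so the fibres commute. The flip gives the second claim.
\end{proof}

We can now prove the main theorem, \cite[Theorem 5.2]{BT13}. We make explicit that constant $\f$ must be excluded from the assertion of interaction.

\begin{theorem}\label{th:main}
Let $\f$ be an inner function and
\[
 \N_\f=\{x\otimes\one,\ \Ad S_\f(\one\otimes y):x\in\Fer^{\uone}(\RR_-),\ y\in\Fer^{\uone}(\RR_+)\}''.
\]
Then $\overline{\N_\f\Omega}=\Hs=\overline{(\A(I_+)\otimes\A(I_-))\Omega}$ for all intervals $I_+,I_-$. Restricted to this space, $(\N_\f,T,\Omega)$ is an asymptotically complete Borchers triple with asymptotic algebra $\A\otimes\A$ and S-matrix $S=S_\f|_\Hs$. It is interacting if and only if $\f$ is not constant.
\end{theorem}

\begin{proof}
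Throughout, $x,x_1,x_2$ range over $\A(\RR_-)$ and $y,y_1,y_2$ over $\A(\RR_+)$. The subspace $\Hs$ reduces $\N_\f$. By Theorem \ref{th:boson-fermion}, the restriction $\N$ is generated by the operators $x\otimes\one$ and $\Ad S(\one\otimes y)$. By Lemma \ref{lm:commute}, its commutant contains the operators $\one\otimes x$ and $\Ad S(y\otimes\one)$.

\emph{The Borchers triple.} We have
\[
 (x\otimes\one)\Ad S(\one\otimes y)\Omega=x\Omega_0\otimes y\Omega_0,\qquad
 (\one\otimes x)\Ad S(y\otimes\one)\Omega=y\Omega_0\otimes x\Omega_0 .
\]
By (A), $\Omega$ is therefore cyclic in $\Hs$ for both $\N$ and $\N'$. It is also cyclic for $\A(I_+)\otimes\A(I_-)$, again by (A). The spectrum condition and the uniqueness of the invariant vector hold because $P_0\ge0$ and $\ker P_0=\CC\Omega_0$. If $t_1>|t_0|$, then $T(t_0,t_1)$ translates the first factor to the left and the second to the right. As it commutes with $S$, it maps the generators of $\N$ into $\N$.

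\emph{The S-matrix.} Here $\Hs_+=\Hs_0\otimes\Omega_0$ and $\Hs_-=\Omega_0\otimes\Hs_0$, and we identify both with $\Hs_0$. The operators $x\otimes\one$ and $\Ad S(y\otimes\one)$ commute with $T(t,t)$ and restrict to $x$ and $y$ on $\Hs_+$. The operators $\one\otimes x$ and $\Ad S(\one\otimes y)$ commute with $T(t,-t)$ and restrict to $x$ and $y$ on $\Hs_-$. So all four are their own asymptotic fields, and
\begin{align*}
 x_1\Omega_0\timeso x_2\Omega_0&=(x_1\otimes\one)(\one\otimes x_2)\Omega=x_1\Omega_0\otimes x_2\Omega_0,\\
 y_1\Omega_0\timesi y_2\Omega_0&=\Ad S(y_1\otimes\one)\Ad S(\one\otimes y_2)\Omega=S(y_1\Omega_0\otimes y_2\Omega_0).
\end{align*}
By continuity, $\xi_+\timeso\xi_-=\xi_+\otimes\xi_-$ and $\xi_+\timesi\xi_-=S(\xi_+\otimes\xi_-)$ for all $\xi_\pm\in\Hs_0$. Hence the triple is asymptotically complete, with S-matrix $S$.

\emph{The asymptotic algebra.} We have just seen that $P_+\N|_{\Hs_+}$ contains every $x$. It commutes with every $y$, because $\Ad S(y\otimes\one)$ commutes with both $\N$ and $P_+$. By (A), it equals $\A(\RR_-)$. The other three equalities in \eqref{eq:asymptotic} follow in the same way, with $x\otimes\one$, $\one\otimes x$ or $\Ad S(\one\otimes y)$ in place of $\Ad S(y\otimes\one)$.

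The statement on interaction is part of Proposition \ref{pr:production} below, whose proof does not use the present theorem.
\end{proof}

\subsection{Particle production}

The first assertion of the next proposition is \cite[Proposition 5.3]{BT13}. Our proof does not evaluate $\f$ at zero momentum, where an inner function may have no boundary value.

\begin{proposition}\label{pr:production}
The operator $S$ maps $\Hs^1\otimes\Hs^1$ into itself if and only if $\f$ is exponential. It is the identity if and only if $\f$ is constant.
\end{proposition}

\begin{proof}
If $\f(z)=e^{i(\kappa z+\theta)}$, then \eqref{eq:S} reads $S_\f=e^{i\kappa P_0\otimes P_0+i\theta Q\otimes Q}$. So $S=e^{i\kappa P_0\otimes P_0}$ on $\Hs$. This operator preserves $\Hs^1\otimes\Hs^1$, and it is the identity exactly when $\kappa=0$.

Conversely, suppose that $S(\eta\otimes\eta)\in\Hs^1\otimes\Hs^1$, as is certainly the case if $S=\one$. By \eqref{eq:fibre}, $V_{\f_\bl}\eta\in\Hs^1$ for almost every $\bl=\{p,-q\}$. Choose one such $\bl$. Since $\f_\bl(z)=\f(pz)\check\f(qz)$, Lemma \ref{lm:rigid} shows that $\f$ is exponential.
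\end{proof}

\section{Conclusion and outlook}\label{sec:conclusion}

The theorem of Bischoff and Tanimoto rests on two elementary properties of inner functions. They all preserve the Hardy space, and in momentum space this gives wedge-locality. A single Blaschke factor changes the Hardy space by one dimension, and in position space this gives the boson-fermion correspondence.

Our argument says nothing about observables in bounded regions, so the question of strict locality raised in \cite{BT13} is untouched. As there, particle production refers to the bosonic Fock structure of the waves. Formula \eqref{eq:S}, together with the explicit Weyl vectors in the proof of Proposition \ref{pr:onto}, may be useful for computing the production amplitudes.

\end{document}
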